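\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,algorithm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\DBF}{\textsf{DBF}}
\newcommand{\LP}{\mathrm{LP}}

\title{A Simple $3/2$-Approximation Algorithm for\\ Maximum-Weight Degree-Bounded Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum-weight degree-bounded forest problem asks for a heaviest forest in which no vertex exceeds its prescribed degree. Thiery, Traub and Widmer recently obtained an $8/5$-approximation by combining the Singh--Lau theorem on degree-bounded spanning trees with an algorithm for weighted $b$-matchings.

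We give a short proof of their theorem that uses neither result and improves the factor to $3/2$. We apply iterative relaxation to a linear program of linear size, and then color the remaining edges with three colors. The only external fact needed is that linear programs can be solved in polynomial time. As a consequence, the natural relaxation has integrality gap exactly $3/2$.
\end{abstract}

\section{Introduction}

Algorithms for degree-bounded network design are usually allowed to exceed the degree bounds slightly. For spanning trees, Singh and Lau~\cite{SL15} showed that an excess of one per vertex suffices to match the optimal cost. If the solution does not have to be connected, one can instead insist on the bounds and give up some weight.

\begin{definition}
In \textsf{Degree-Bounded Forests} (\DBF), the input is a graph $G=(V,E)$ with weights $w\colon E\to\mathbb{Q}_{\ge0}$ and bounds $b\colon V\to\mathbb{N}$. A set $F\subseteq E$ is \emph{feasible} if it is acyclic and $\deg_F(v)\le b_v$ for every $v\in V$. We seek a feasible set of maximum weight.
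\end{definition}

Thiery, Traub and Widmer~\cite[Theorem~1.2]{TTW26} proved that \DBF{} has a polynomial-time $8/5$-approximation. To our knowledge, theirs is the only earlier proof of this guarantee. They run the Singh--Lau algorithm and a maximum-weight $b$-matching algorithm, each with its own modified weights, and prune the two outputs. Each pruning step is analyzed by constructing a distribution over forests, and the two estimates are then balanced against each other.

\subsection{Our Contributions}

We prove the following strengthening of their theorem.

\begin{theorem}\label{thm:main}
\DBF{} has a deterministic polynomial-time $3/2$-approximation algorithm, for arbitrary graphs, weights and degree bounds. In particular, it has a polynomial-time $8/5$-approximation algorithm.
\end{theorem}

The plan is to color the edges of an almost feasible solution with three colors and discard one color. Two observations determine what ``almost feasible'' should mean.

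First, discarding a color removes an edge at every vertex that sees all three colors. This repairs a violation by one whenever $b_v\ge2$. It fails for $b_v=1$, which is also the case that calls for $b$-matchings in~\cite{TTW26}. We show that \emph{bounds equal to one never have to be relaxed}. Keeping them leaves only isolated odd cycles with value $1/2$ on each edge. On such a cycle, the heaviest color is worth at least two thirds of the fractional weight.

Second, \emph{the same coloring breaks one cycle per component at no extra loss}. Hence the linear program does not have to describe forests. It is enough to ask for an orientation in which at most one arc leaves each vertex. This replaces the exponentially many forest constraints by one constraint per vertex, so the uncrossing argument behind the Singh--Lau theorem is not needed.

The proof thus consists of one counting argument (Lemma~\ref{lem:extreme}) and one greedy coloring (Lemma~\ref{lem:color}), and it works with the original weights throughout. It also determines the integrality gap of the natural relaxation; see Section~\ref{sec:gap}.

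\subsection{Related Work}

The closest work is~\cite{TTW26}. It already achieves the factor $(\Delta+1)/\Delta$ when all bounds are at least $\Delta$. This equals ours for $\Delta=2$ and is better for $\Delta\ge3$; we do not reprove these refined bounds. Our coloring is a three-color version of their root-to-leaf construction of deletion sets, extended to allow a cycle. For unit weights, a $(3/2+\varepsilon)$-approximation follows from local search for matroid parity~\cite{LSV13,BBS25}.

Iterative relaxation with the rule of dropping a bound at degree $b_v+1$ comes from Singh and Lau~\cite{SL15}. Our counting argument, including the linear dependence that settles its equality case, adapts the fractional token proof of their theorem by Bansal, Khandekar and Nagarajan~\cite{BKN09}; see also Kir\'aly, Lau and Singh~\cite{KLS12}. Odd cycles with value $1/2$ are familiar from Balinski's description of extreme fractional matchings~\cite{Bal65}, and expressing sparsity by orientations goes back to Hakimi~\cite{Hak65}.

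Fisher, Nemhauser and Wolsey~\cite{FNW79} used the fact that the cycles of a $2$-matching can be broken at a loss of one third. For demand matching, Ahmadian and Friggstad~\cite{AF17} combined iterative relaxation with a decomposition into feasible sets, and Pan and Goemans~\cite{PG26} gave an iterative relaxation that ends in disjoint odd cycles. We borrow ideas from these works, but assume none of their results.

\section{Relaxing and Coloring}

Section~\ref{sec:algo} states the algorithm. Sections~\ref{sec:extreme} and~\ref{sec:color} treat its two phases, and Section~\ref{sec:factor} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:gap} concerns the integrality gap and is not needed for the theorem.

\subsection{Algorithm}\label{sec:algo}

Delete all loops and all vertices with $b_v=0$, and keep only a heaviest edge among parallel ones. This does not change the optimum. Now $G$ is simple, and its vertices split into
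\[
L=\{v\in V: b_v=1\}\qquad\text{and}\qquad H=\{v\in V: b_v\ge2\}.
\]
Each edge with both ends in $H$ gets two opposite arcs. Every other edge gets a single arc, directed so that its tail is in $L$. Let $A$ be the set of arcs, $\delta^+(v)$ the set of arcs leaving $v$, and $\delta(v)$ the set of edges at $v$.

We use one variable $y_a$ per arc, and \emph{we write $x_e$ for the sum of the variables of the arcs of $e$}. For a set $W\subseteq V$ of vertices whose bounds are enforced, $\LP(E,W)$ is the program
\begin{alignat*}{3}
\text{maximize}\quad && \textstyle\sum_{e\in E}w_ex_e\\
\text{subject to}\quad && x(\delta(v))&\le b_v &\qquad& \forall v\in W\quad\text{(degree constraints)}\\
&& y(\delta^+(v))&\le 1 && \forall v\in H\quad\text{(out-constraints)}\\
&& x_e&\le 1 && \forall e\in E\\
&& y_a&\ge 0 && \forall a\in A.
\end{alignat*}
We use the following standard fact~\cite{Sch86}: for an explicitly given rational linear program with a nonempty bounded feasible region, an optimal extreme point can be found in polynomial time. Below, degrees always refer to the current edge set $E$.

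\begin{algorithm}[ht]
\caption{A $3/2$-approximation for \DBF}\label{alg:main}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Set $W\gets V$.
\item Compute an optimal extreme point $y$ of $\LP(E,W)$.
\item If some edge $e$ has $x_e=0$, delete $e$ and its arcs and go to Step 2.
\item If some $v\in W\cap H$ has $\deg(v)\le b_v+1$, remove $v$ from $W$ and go to Step 2.
\item Compute a coloring $c\colon E\to\{1,2,3\}$ as in Lemma~\ref{lem:color}, and return the heaviest of the sets
\[
F_i=\{e: x_e=1,\ c(e)\ne i\}\ \cup\ \{e: x_e=\tfrac12,\ c(e)=i\},\qquad i=1,2,3.
\]
\end{enumerate}
\end{algorithm}

Let $F^*$ be an optimal forest, and let $\lambda$ be the optimal value of the first linear program solved.

\begin{proposition}\label{prop:value}
Algorithm~\ref{alg:main} reaches Step 5 in polynomial time, and then $\sum_e w_ex_e\ge\lambda\ge w(F^*)$.
\end{proposition}

\begin{proof}
Consider the edges of $F^*$ with both ends in $H$, and orient each tree they form towards a root. For every other edge of $F^*$, take its only arc. The incidence vector of these arcs is feasible for the first program, so $\lambda\ge w(F^*)$. Steps 3 and 4 keep the current solution feasible and preserve its value, so the optimum never decreases. Together they apply at most $|E|+|V|$ times.
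\end{proof}

\subsection{Describing the final extreme point}\label{sec:extreme}

In this section and in Section~\ref{sec:factor}, the symbols $E$, $A$, $W$, $y$ and $x$ have the values they take in Step 5. Thus $L\subseteq W$, every edge has $x_e>0$, and every $v\in W\cap H$ has $\deg(v)\ge b_v+2$.

\begin{lemma}\label{lem:extreme}
The vector $y$ is integral, except on components of $(V,E)$ that are odd cycles with $x_e=\frac12$ on every edge.
\end{lemma}

\begin{proof}
Call an arc $a$ \emph{fractional} if $0<y_a<1$, and let $Z$ be the set of edges that have a fractional arc. Every edge outside $Z$ has $x_e=1$. Call a degree constraint or out-constraint of $\LP(E,W)$ \emph{active} if it is tight and involves a fractional arc. Let $k$ be the number of active constraints.

For $d\in\mathbb{R}^A$, write $d_e$ for the sum of $d$ over the arcs of $e$, and consider the space
\[
D=\{d\in\mathbb{R}^A:\ d_a=0\text{ if $a$ is not fractional, and }d_e=0\text{ if }x_e=1\}.
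\]
An edge of $Z$ with $x_e=1$ has two fractional arcs, so each edge of $Z$ contributes at least one dimension to $D$. If the left-hand sides of all active constraints vanish at $d\in D$, then $y\pm\varepsilon d$ is feasible for small $\varepsilon>0$, and so $d=0$ because $y$ is extreme. Therefore
\begin{equation}\label{eq:rank}
|Z|\ \le\ \dim D\ \le\ k.
\end{equation}

\smallskip\noindent\textbf{Counting.}
Let each edge $e\in Z$ pay
\begin{itemize}\setlength{\itemsep}{0pt}
\item $1$ to the degree constraint of each of its ends in $L$,
\item $1-x_e$ to the degree constraint of each of its ends in $H$, and
\item $2y_a$ to the out-constraint of $v$, for each arc $a$ of $e$ whose tail $v$ is in $H$.
\end{itemize}
Dropped degree constraints are paid too, but are not active. An edge inside $L$ or inside $H$ pays exactly $2$ in total. An edge between $L$ and $H$ pays $2-x_e<2$. On the other hand, each active constraint receives at least $2$:
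\begin{itemize}\setlength{\itemsep}{0pt}
\item If the degree constraint of $v\in L$ is active, the values $x_e$ at $v$ are positive, sum to $1$, and include a fractional one. So they are all fractional, and the constraint receives $\deg(v)\ge2$.
\item If the degree constraint of $v\in H$ is active, it receives $\sum_{e\in\delta(v)}(1-x_e)=\deg(v)-b_v\ge2$.
\item If the out-constraint of $v$ is active, every positive arc leaving $v$ is fractional. So it receives $2y(\delta^+(v))=2$.
\end{itemize}
Hence $2k\le2|Z|$, and by~\eqref{eq:rank} all these estimates hold with equality. Thus no edge of $Z$ joins $L$ to $H$, every positive payment goes to an active constraint, and every active constraint receives exactly $2$. Moreover, $k=\dim D$. As the left-hand sides of the $k$ active constraints have no common zero in $D\setminus\{0\}$, they are linearly independent on $D$.

\smallskip\noindent\textbf{Edges inside $H$.}
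Suppose that $Z$ has an edge inside $H$. It pays something, so some constraint at a vertex of $H$ is active. For $d\in D$, let $\sigma(d)$ be the sum of $d_e$ over all edges inside $H$.

Every fractional arc inside $H$ causes a positive payment to the out-constraint of its tail, which is therefore active. So the left-hand sides of the active out-constraints, evaluated at $d$, sum to $\sigma(d)$. Every edge that meets $H$ and has $d_e\ne0$ belongs to $Z$, lies inside $H$, and has $x_e<1$. The degree constraints of both its ends are therefore active. So the left-hand sides of the active degree constraints in $H$ sum to $2\sigma(d)$. This is a linear dependence on $D$, a contradiction.

\smallskip\noindent\textbf{Edges inside $L$.}
All edges of $Z$ now lie inside $L$. Each of their ends has an active degree constraint receiving exactly $2$, and hence has degree $2$, with both edges in $Z$. So $Z$ consists of cycles that are components of $(V,E)$, and the values of consecutive edges sum to $1$. On an even cycle, alternating $+1$ and $-1$ would give a nonzero $d\in D$ at which all active left-hand sides vanish. Hence each cycle is odd, which forces the value $\frac12$ on its edges.
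\end{proof}

\subsection{Coloring the edges}\label{sec:color}

The next lemma lets us remove cycles and degree violations at once.

\begin{lemma}\label{lem:color}
Given a simple graph with at most one cycle per component, we can color its edges with $1,2,3$ in polynomial time so that
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] every cycle has all three colors, and its consecutive edges have different colors, and
\item[(ii)] every vertex of degree at least three is incident to all three colors.
\end{enumerate}
\end{lemma}

\begin{proof}
On each cycle, give one edge the color $3$ and color the remaining path alternately with $1$ and $2$. Cycles have length at least three, so (i) holds.

The other edges form trees. Root each tree at its cycle vertex if it has one, and arbitrarily otherwise. Process the vertices with parents before children. When we reach $v$, its colored edges are its two cycle edges, or its parent edge, or none, so their colors are distinct. Color its remaining edges one at a time, using a color still missing at $v$ whenever there is one. This gives (ii).
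\end{proof}

\subsection{Bounding the approximation factor}\label{sec:factor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a component of $(V,E)$ on which $y$ is integral. Each of its edges has an arc of value $1$. Each vertex is the tail of at most one such arc, by the out-constraints in $H$ and the degree constraints in $L$. So the component has no more edges than vertices, and hence at most one cycle. By Lemma~\ref{lem:extreme}, all other components are cycles with value $\frac12$. Thus Lemma~\ref{lem:color} applies, and the algorithm runs in polynomial time.

We check that each $F_i$ is feasible. On a cycle with value $\frac12$, it is a matching by (i). On an integral component, it omits the color $i$ and is therefore acyclic by (i). A vertex $v\in W$ of such a component has $\deg(v)=x(\delta(v))\le b_v$. A vertex $v\notin W$ was removed in Step 4, so $b_v\ge2$ and $\deg(v)\le b_v+1$. If $\deg(v)=b_v+1$, then $F_i$ omits an edge at $v$ by (ii).

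Finally, each edge $e$ lies in exactly $2x_e$ of the sets $F_1,F_2,F_3$. By Proposition~\ref{prop:value},
\begin{equation}\label{eq:final}
\max_i w(F_i)\ \ge\ \frac13\sum_{i=1}^3w(F_i)\ =\ \frac23\sum_{e\in E}w_ex_e\ \ge\ \frac23\,\lambda\ \ge\ \frac23\,w(F^*),
\end{equation}
as required.
\end{proof}

\subsection{Determining the integrality gap}\label{sec:gap}

We return to the input graph and write $E(S)$ for the set of edges inside $S\subseteq V$. The natural relaxation of \DBF{} is
\begin{equation}\label{eq:natural}
\max\Big\{\sum_{e\in E}w_ex_e:\ x\ge0,\quad x(E(S))\le|S|-1\ \ \forall\,\emptyset\ne S\subseteq V,\quad x(\delta(v))\le b_v\ \ \forall v\in V\Big\}.
\end{equation}
Thiery, Traub and Widmer~\cite{TTW26} bound its integrality gap by $8/5$ after adding blossom constraints. Our upper bound holds without these constraints, and hence also with them.

\begin{corollary}
The integrality gap of~\eqref{eq:natural} is exactly $3/2$.
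\end{corollary}

\begin{proof}
Let $x$ be feasible for~\eqref{eq:natural}. It vanishes on loops and at vertices with $b_v=0$, and it stays feasible if we move the values of parallel edges to a heaviest copy. So we may assume that $G$ has been preprocessed as in Section~\ref{sec:algo}.

We want to split each value $x_e$ with $e\in E(H)$ between the two ends of $e$ so that no vertex gets more than $1$. By the max-flow min-cut theorem, this is possible if $x(B)\le|S|$ for every $B\subseteq E(H)$, where $S$ is the set of ends of the edges in $B$. The constraints of~\eqref{eq:natural} imply this condition. For an arc $a$ inside $H$, let $y_a$ be the share of its tail, and give every other arc the value of its edge. Then $y$ is feasible for $\LP(E,V)$, so $\sum_e w_ex_e\le\lambda\le\frac32w(F^*)$ by~\eqref{eq:final} and the feasibility of the sets $F_i$.

For the lower bound, take a triangle with all weights and bounds equal to $1$. A feasible forest has at most one edge, whereas $x\equiv\frac12$ has value $\frac32$.
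\end{proof}

\end{document}
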